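\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Image}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{prm}{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Multilinear polynomials on the Albert algebra]{The values of multilinear polynomials on the Albert algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the set of values of an arbitrary multilinear Jordan polynomial on the Albert algebra $J$, over an algebraically closed field of characteristic other than $2$ and $3$. There are four possibilities:
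\begin{itemize}
\item $\{0\}$,
\item the scalars,
\item the whole space of elements of trace $0$, or
\item a Zariski dense subset of $J$, containing every element with distinct eigenvalues.
\end{itemize}
In particular, the closure of the image is always a vector space. We show that the same assertion is false for symmetric $3\times3$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

This paper treats the exceptional Jordan case of a question of Kaplansky and L'vov, who asked whether the values of a multilinear polynomial on a matrix algebra always form a vector space. The Jordan problem was posed by Kanel-Belov, Malev, Rowen and Yavich.

\begin{prm}[{\cite[Problem 3.24]{KMRY}}]\label{problem}
Which sets can be the image of a multilinear polynomial on the Albert algebra?
\end{prm}

The Albert algebra is the $27$-dimensional simple Jordan algebra $J$ of Hermitian $3\times3$ matrices over the octonions. We write $J_0$ for its subspace of elements of trace $0$, and identify the ground field with the multiples of $1$.

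For the associative question see \cite{KMR1}, \cite{KMR2}, \cite{GM}, \cite{V} and the survey \cite{KMRY}. The octonions are treated in \cite{KMPR}, and Jordan polynomials of small degree on symmetric matrices in \cite{MO}.

A commutative, nonassociative polynomial $p(x_1,\dots,x_m)$, with $m\ge1$, is \emph{multilinear} if every variable occurs exactly once in each of its monomials. Malev, Yavich and Shayer determined the images of such polynomials on the real spin factors, which include the Hermitian $2\times2$ octonion matrices:

\begin{theorem}[\cite{MYS}]\label{spin}
On the Jordan algebra $\mathbb R\oplus V$ of a Euclidean space $V$, a multilinear polynomial has image $\{0\}$, $\mathbb R$, $V$ or $\mathbb R\oplus V$.
\end{theorem}

These algebras have degree $2$. In degree $3$ the closest result is the theorem of Kanel-Belov, Malev and Rowen \cite{KMR2} on associative $3\times3$ matrices. Their list of possible images has two members whose closures are not vector spaces, both built from matrices with scalar cube. It also leaves undecided whether an image dense in the traceless matrices must contain $\diag(2,-1,-1)$. For the Albert algebra we know of no earlier classification in arbitrary degree. We obtain one in which neither difficulty remains:

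\begin{theorem}\label{main}
Let $J$ be the Albert algebra over an algebraically closed field $K$ of characteristic $\ne2,3$. The image of a multilinear polynomial on $J$ is
\begin{itemize}
\item $\{0\}$,
\item $K$,
\item all of $J_0$, or
\item a dense subset of $J$ containing all scalars, all nilpotent elements and all elements with three distinct eigenvalues. In this case every monic cubic is the characteristic polynomial of some value.
\end{itemize}
\end{theorem}

\begin{cor}\label{forms}
Let $B$ be any Albert algebra over an infinite field of characteristic $\ne2,3$, and let $p$ be multilinear. Then the Zariski closure of the image of $p$ on $B$ is a vector space. If some power of $p$ takes only scalar values on $B$, then so does $p$.
\end{cor}

Thus Problem~\ref{problem} is answered up to Zariski closure for all multilinear polynomials, and exactly, over $K$, for those whose values have trace $0$. We do not prove that the dense image in the last case is all of $J$; an element missing from it would have a repeated eigenvalue. Example~\ref{sym} shows that Corollary~\ref{forms} does not extend to all simple Jordan algebras.

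\section{Images of polynomials}

Throughout, $K$ is as in Theorem~\ref{main} and $p$ is multilinear. We write $\Image f$ for the set of values of a map $f$. All topological terms refer to the Zariski topology.

\begin{rem}\label{cone}
On any algebra, $\Image p$ is stable under automorphisms and under multiplication by scalars.
\end{rem}

We begin with three general lemmas, in which vector spaces are finite dimensional over an infinite field. Two tuples are \emph{neighbours} if they differ in at most one coordinate. If a multilinear map has values $a,b$ at two neighbours, then every linear combination of $a$ and $b$ is a value. The device of changing one coordinate at a time is used in \cite{KMR1}, \cite{KMR2}.

\begin{lemma}\label{chain}
Any two points of an open set $\U\subseteq V_1\times\dots\times V_m$ are joined by a chain of neighbours in $\U$. Hence a multilinear map whose values are not all proportional has linearly independent values at some pair of neighbours. In particular, two linearly independent multilinear forms take every pair of values.
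\end{lemma}

\begin{proof}
For $x\in\U$, the points $z$ with $(z_1,\dots,z_k,x_{k+1},\dots,x_m)\in\U$ for all $k$ form an open set containing $x$, and each of them is joined to $x$. Any two such sets meet. For the second assertion, let $\U$ be the set where the map is nonzero.
\end{proof}

The next lemma is a small case of Kronecker's classification of pencils. Its first step is a familiar one from Flanders \cite{F}.

\begin{lemma}\label{pencil}
Let $\alpha,\beta\colon V\to W$ be linear maps of rank $2$, with different kernels and different images. Suppose that all their linear combinations have rank at most $2$. Then there are linearly independent $\ell,\ell_1,\ell_2\in V^*$ and linearly independent $u,u_1,u_2\in W$ such that
$$\alpha(v)=\ell(v)u_1+\ell_1(v)u,\qquad \beta(v)=\ell(v)u_2+\ell_2(v)u.$$
\end{lemma}

\begin{proof}
We have $\beta(\ker\alpha)\subseteq\Image\alpha$. Indeed, if $\alpha v=0$ and $\alpha v_1,\alpha v_2,\beta v$ were independent, then $\alpha+t\beta$ would send $v_1,v_2,v$ to independent vectors for almost all $t$. Likewise $\alpha(\ker\beta)\subseteq\Image\beta$. As the kernels differ, $\beta(\ker\alpha)\neq0$. As the images differ, $\Image\alpha\cap\Image\beta$ is therefore a line, spanned by some $u$.

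Modulo $u$, both maps have rank $1$ and vanish on $\ker\alpha+\ker\beta$. This subspace has codimension at most $1$, so it is a hyperplane $\ker\ell$. The formulas follow. The two independence statements hold because the kernels, respectively the images, are different.
\end{proof}

Let $H$ be a commutative group of diagonalizable automorphisms of an algebra. Its common eigenspaces, or \emph{weight spaces}, form a grading. For the use of gradings in the associative problem see \cite{GM}.

\begin{lemma}\label{weights}
If a weight space $U$ of $H$ meets the span of $\Image p$ nontrivially, then there are weight spaces $U_1,\dots,U_m$ such that $p$ restricts to a nonzero map $U_1\times\dots\times U_m\to U$.
\end{lemma}

\begin{proof}
The span is generated by the values at tuples of weight vectors. Each such value is a weight vector for the product of the weights.
\end{proof}

\subsection{The case of the Albert algebra}

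Every $a\in J$ is a root of its \emph{characteristic polynomial}
$$\chi_a(\lambda)=N(\lambda-a)=\lambda^3-\tr(a)\lambda^2+S(a)\lambda-N(a),$$
whose roots are the \emph{eigenvalues} of $a$. The minimal polynomial of $a$ divides $\chi_a$ and has the same roots; its degree is the \emph{degree} of $a$. So $a$ is nilpotent exactly when $\tr(a)=S(a)=N(a)=0$. We use the following classical facts, for which see \cite[Chapter IX]{J} and \cite{SV}.

\begin{itemize}
\item[(A1)] $G=\Aut J$ is a connected simple algebraic group of type $F_4$. In particular, its $2$-dimensional representations are trivial. The $G$-module $J_0$ is irreducible, so the only submodules of $J$ are $0$, $K$, $J_0$ and $J$.
\item[(A2)] Two elements of $J$ with the same characteristic polynomial and the same minimal polynomial are conjugate under $G$.
\item[(A3)] (The first Tits construction.) One can identify $J$ with $M_3(K)^3$ so that $1=(1,0,0)$ and
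$$N(a,b,c)=\det a+\det b+\det c-\tr(abc).$$
The first summand is a subalgebra, with the usual Jordan product of matrices. A linear bijection of $J$ preserving $N$ and $1$ is an automorphism.
\end{itemize}

We need two well-known gradings of $J$; cf.\ \cite[Chapter 5]{EK}. By (A3), any $g,h\in\operatorname{SL}_3(K)$ define an automorphism
$$\theta(g,h)\colon(a,b,c)\mapsto(gag^{-1},\,gbh^{-1},\,hcg^{-1}).$$
Let $\varepsilon$ be a primitive cube root of $1$, let $X=\diag(1,\varepsilon,\varepsilon^2)$, and let $Z$ be the matrix of a $3$-cycle. The automorphisms
$$\theta_1=\theta(X,X),\qquad\theta_2=\theta(Z,Z),\qquad\theta_3=\theta(1,\varepsilon)$$
commute. They give a $(\Z/3)^3$-grading with $27$ one-dimensional components $Kw_g$. Each $w_g$ is a matrix $X^iZ^j$ placed in one of the three summands. Hence $N(w_g)=1$, and $w_0=1$.

For the second grading we use Hermitian matrices. The octonions have an orthonormal basis indexed by $(\Z/2)^3$, with $o_0=1$ and $o_go_h=\pm o_{g+h}$. The characters of $(\Z/2)^3$ act on them by sign changes, and hence act entrywise on $J$. This gives a group $\Sigma\subseteq G$ whose fixed algebra is $H_3(K)$, the symmetric matrices over $K$. It commutes with conjugation by $\operatorname{O}_3(K)$. Together, $\Sigma$ and the diagonal matrices of $\operatorname{O}_3(K)$ give a $(\Z/2)^5$-grading. Its identity component is the space $D$ of diagonal matrices. Its other nonzero components are $24$ lines $Kv_g$, where $v_g$ has a basis octonion and its conjugate in one pair of off-diagonal positions. Put $v_0=\diag(1,-1,0)$. Then $\tr(v_g^2)=2$, and $\tr(v_gv_h)=0$ for $g\ne h$.

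\medskip

Let $K\subseteq F\subseteq\Omega$ be fields, with $\Omega$ algebraically closed, and put $J_\Omega=J\otimes_K\Omega$. An \emph{$F$-form} is an $F$-subalgebra $A\subseteq J_\Omega$ having an $F$-basis that is also an $\Omega$-basis of $J_\Omega$. It contains $1$ and is dense in $J_\Omega$. Multiplication by $a$ has trace $9\tr(a)$, so by Newton's formulas $\chi_a$ has coefficients in $F$ for $a\in A$. We write $A_0$ for the trace zero part of $A$, and $\overline L$ for the $\Omega$-span of an $F$-subspace $L$.

\begin{rem}\label{null}
By the Nullstellensatz, an element of $J$ that is a value of $p$ on $J_\Omega$ is already a value of $p$ on $J$. Facts (A1) and (A2) apply to $J_\Omega$ as well.
\end{rem}

In \cite{KMR2}, lines of values are controlled by Amitsur's theorem that generic matrices generate a division algebra. We use the same technique, with a generic algebra that also has a property at the prime $2$. The two properties below reflect the Rost and Serre invariants $g_3$ and $f_5$, cf.\ \cite{GMS}. We verify them directly.

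\begin{prop}\label{generic}
There are fields $K\subseteq F\subseteq\Omega$ and an $F$-form $A$ such that
\begin{itemize}
\item[(a)] $N(a)\ne0$ for every nonzero $a\in A$;
\item[(b)] the form $\tr(a^2)$ does not vanish identically on any $2$-dimensional subspace of $A_0$.
\end{itemize}
\end{prop}

\begin{proof}
We first obtain each property separately. For indeterminates $t_i$, write $t^g=\prod t_i^{g_i}$, using least nonnegative residues as exponents.

For (a), let $k=K(t_1^3,t_2^3,t_3^3)$ and take the $k$-form $B=\bigoplus k\,t^gw_g$. After clearing denominators, a nonzero $b\in B$ is a polynomial in the $t_i$, each of whose coefficients is a multiple of a single $w_g$. Its lexicographically leading coefficient has nonzero norm. Hence $N(b)\ne0$.

For (b), let $k=K(t_1^2,\dots,t_5^2)$ and take $B=kD\oplus\bigoplus_{g\ne0}k\,t^gv_g$. The $25$ elements $t^gv_g$, including $v_0$, span a hyperplane of $B_0$. For $b=\sum\beta_gt^gv_g$ with $\beta_g\in K[t_1^2,\dots,t_5^2]$ we have
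$$\tr(b^2)=2\sum\beta_g^2\,t^{2g}.$$
The exponent vectors of the leading monomials of the nonzero summands are distinct modulo $4$. So the form has no nontrivial zero on this hyperplane, which meets every $2$-dimensional subspace of $B_0$ nontrivially.

Now let $\mathcal B\subseteq J^{27}$ be the open set of bases of $J$, and let $\Omega$ be an algebraic closure of $K(\mathcal B)$. The generic basis $Y_1,\dots,Y_{27}$ of $J_\Omega$ has structure constants $\gamma_{ij}^l$, which are regular functions on $\mathcal B$. Put $F=K(\gamma_{ij}^l)$ and $A=\bigoplus FY_i$.

If (a) fails, there is $a_1\ne0$ in $A$ with $N(a_1)=0$. If (b) fails, there are independent $a_1,a_2\in A$ with $\tr(a_i)=\tr(a_ia_j)=0$ for all $i,j$. In either case, rescale so that the coordinates of the $a_i$ lie in $K[\gamma_{ij}^l]$. The $a_i$ are then regular maps $\mathcal B\to J$. They satisfy the stated equations identically, and are linearly independent on a nonempty open set. Let $B$ be the form constructed above for the property in question. By density, some $k$-basis of $B$ lies in that open set. At this basis the $\gamma_{ij}^l$ take values in $k$. So the $a_i$ specialize to independent elements of $B$ satisfying the same equations, a contradiction.
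\end{proof}

We fix such $F$, $\Omega$ and $A$ from now on.

\begin{lemma}\label{line}
Every nonscalar element of $A$ has degree $3$. Let $a,b\in A_0$ be linearly independent, and put $P=Fa+Fb$.
\begin{itemize}
\item[(i)] $\overline P$ contains no nonzero nilpotent element.
\item[(ii)] If $b\notin F[a]$, then every nonzero element of $\overline P$ has degree $3$.
\end{itemize}
\end{lemma}

\begin{proof}
By (a), the restriction of $N$ to any $2$-dimensional subspace of $A$ is an irreducible binary cubic over $F$. By (b), $\tr(x^2)$ is a nonzero quadratic form on $P$. These two forms are therefore coprime, and have no common nontrivial zero in $\overline P$. This proves (i).

Let $E\subseteq\Omega$ be an extension of $F$ of degree at most $2$. Each element of $EA$ lies in $Eu+Ev$ for some independent $u,v\in A$, and an irreducible cubic over $F$ has no root in $E$. So $N$ has no nontrivial zero on $EA$. If $c\in EA$ had degree $2$, then $\chi_c$ would have a quadratic factor over $E$, and hence a root $\beta\in E$. This would give $N(\beta-c)=0$ with $c\ne\beta$. Thus all nonscalar elements of $EA$ have degree $3$.

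For (ii), suppose that $c=a+tb$ has degree at most $2$ for some $t\in\Omega$. By the preceding paragraph, $1,t,t^2$ are linearly independent over $F$. Put $V=F+Fa+Fb$. Then
$$a^2+2t\,ab+t^2b^2=c^2\in\overline V,$$
so $a^2\in V$. As $a$ has degree $3$, we get $V=F[a]$, contrary to $b\notin F[a]$.
\end{proof}

\begin{rem}\label{onto}
If forms $g_1,\dots,g_d$ of positive degree on $\Omega^d$ have no common nontrivial zero, then $(g_1,\dots,g_d)\colon\Omega^d\to\Omega^d$ is onto. Indeed, the equations $g_i(x)=c_ix_0^{\deg g_i}$ have a solution in $\mathbb P^d$, and $x_0\ne0$ there.
\end{rem}

We can now handle polynomials whose values have trace $0$.

\begin{theorem}\label{traceless}
If $\Image p$ spans $J_0$, then it contains every non-nilpotent element of $J_0$ of degree $3$.
\end{theorem}

\begin{proof}
The values of $p$ on $A^m$ span $A_0$. We claim that some pair of neighbours in $A^m$ has nonzero values $a,b$ with $b\notin F[a]$. Otherwise $F[a]=F[b]$ for all neighbouring nonzero values, since both algebras have dimension $3$. Lemma~\ref{chain} would then place all values in a single $3$-dimensional space, which is absurd.

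For such $a,b$ put $P=Fa+Fb$. Every element of $\overline P$ is a value of $p$ on $J_\Omega$. By Lemma~\ref{line}(i) and Remark~\ref{onto}, the map $(S,N)\colon\overline P\to\Omega^2$ is onto. So, given a non-nilpotent $c\in J_0$ of degree $3$, there is $c'\in\overline P$ with $\chi_{c'}=\chi_c$. Since $c'\ne0$, it has degree $3$ by Lemma~\ref{line}(ii). Now (A2) and Remarks~\ref{cone} and~\ref{null} give $c\in\Image p$.
\end{proof}

When the trace does not vanish, we need a $3$-dimensional space of values. Here we use the absence of small representations of $G$.

\begin{prop}\label{plane}
Let $f\colon A^m\to A$ be $F$-multilinear, and suppose that its extension $\bar f$ to $J_\Omega$ commutes with $\Aut J_\Omega$. If $f$ has a nonscalar value and a value of nonzero trace, then there is a $3$-dimensional subspace $L\subseteq A$ with $L\not\subseteq A_0$ and $\overline L\subseteq\Image\bar f$.
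\end{prop}

\begin{proof}
We use induction on $m$. By (A1), the values of $f$ span $A$. For $I\subseteq\{1,\dots,m\}$, write tuples as $(x,y)$, where $x$ consists of the coordinates in $I$. Fixing $y$ gives a linear map
$$f_y\colon A^{\otimes I}\to A.$$
Let $r(I)$ be the largest rank of $f_y$. It is attained on a nonempty open set of $y$, and does not decrease when $I$ grows.

Suppose $r(\{i\})\ge3$ for some $i$, as happens when $m=1$. Choose $y$ such that $f_y$ has rank at least $3$ and $\tr\circ f_y\ne0$. A suitable subspace of $\Image f_y$ then serves as $L$.

So assume $r(\{i\})\le2$ for all $i$. By Lemma~\ref{chain}, equality holds for some $i$. Choose $I$ maximal with $r(I)=2$; it is a nonempty proper subset. Let $\U$ be the nonempty open set of those $y$ for which $f_y$ has rank $2$ and $\tr\circ f_y\ne0$. There are two cases.

\smallskip
CASE I. \emph{The kernel of $f_y$ is the same subspace $Q$ for all $y\in\U$.} By density, $\overline Q$ is the common kernel of the maps $\bar f_y$, where now the coordinates of $y$ range over $J_\Omega$. Hence $\overline Q$ is stable under $\Aut J_\Omega$. It has codimension $2$, so by (A1) the group acts trivially on the quotient. Thus, for every automorphism $g$,
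$$g\bar f(x,y)=\bar f(gx,gy)=\bar f(x,gy).$$
Choose $x\in A^I$ such that $f(x,\cdot)$ has a nonscalar value and a value of nonzero trace. Both conditions on $x$ are open and nonempty. Then $f(x,\cdot)$ satisfies the hypotheses and has fewer variables, so the induction hypothesis applies.

\smallskip
CASE II. \emph{The kernel is not constant on $\U$.} By Lemma~\ref{chain}, there are neighbours $y,y'\in\U$ with $\ker f_y\ne\ker f_{y'}$. Let $j\notin I$ be the coordinate in which they differ.

There are also $y,y'\in\U$, differing only at $j$, with $\Image f_y\ne\Image f_{y'}$. To see this, note that $r(I\cup\{j\})\ge3$ by maximality, and take $y\in\U$ whose coordinates other than $j$ realize this rank. Consider the $y'\in\U$ that agree with $y$ away from $j$. Their $j$-th coordinates form a nonempty open set, and so span $A$. Hence the corresponding spaces $\Image f_{y'}$ together span a space of dimension at least $3$.

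The pairs $(y,y')$ that agree away from $j$ form a vector space, and each of the two kinds of pair just found forms an open subset of it. We may therefore choose $y,y'\in\U$ such that $\alpha=f_y$ and $\beta=f_{y'}$ have different kernels and different images. By linearity in the $j$-th variable, every linear combination of $\alpha$ and $\beta$ is again some $f_{y''}$, and has rank at most $2$. Lemma~\ref{pencil} now shows that $\bar f$ takes the values
$$\ell(x)\,(\lambda u_1+\mu u_2)+(\lambda\ell_1+\mu\ell_2)(x)\,u,\qquad x\in J_\Omega^I,\quad\lambda,\mu\in\Omega,$$
where $\ell,\ell_1,\ell_2$ are regarded as multilinear forms in $x$.

For $(\lambda,\mu)\ne(0,0)$ the forms $\ell$ and $\lambda\ell_1+\mu\ell_2$ are linearly independent, so they take every pair of values, by Lemma~\ref{chain}. Hence $\Image\bar f$ contains $\overline L$, where $L=Fu+Fu_1+Fu_2$. Finally, $L\supseteq\Image f_y$, so $L\not\subseteq A_0$.
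\end{proof}

\begin{theorem}\label{dense}
If $\Image p$ spans $J$, then every monic cubic over $K$ is the characteristic polynomial of a value of $p$. Consequently $\Image p$ contains all elements with distinct eigenvalues, and is dense.
\end{theorem}

\begin{proof}
Take $L$ as in Proposition~\ref{plane}, with $f=p$. A common zero of $\tr$, $S$ and $N$ on $\overline L$ is a nilpotent element of $\overline{L\cap A_0}$, so it is $0$ by Lemma~\ref{line}(i). By Remark~\ref{onto}, $(\tr,S,N)\colon\overline L\to\Omega^3$ is onto. Thus every monic cubic over $K$ is the characteristic polynomial of a value on $J_\Omega$. By the Nullstellensatz, it is also that of a value on $J$. The last assertion follows from (A2) and Remark~\ref{cone}.
\end{proof}

Theorem~\ref{dense} fails for the subalgebra $H_3(K)$ of $J$.

\begin{example}\label{sym}
Let $K$ have characteristic $0$. We construct a multilinear Jordan polynomial whose image on $H=H_3(K)$ is a cubic hypersurface. In this example, juxtaposition denotes the matrix product, and $R_x(y)=x\circ y=\frac12(xy+yx)$.

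For $a_1,\dots,a_4\in H$, put $k=[a_1,a_2]$, $l=[a_3,a_4]$ and $P=kl+lk$. Since $[[a,b],x]=4[R_a,R_b](x)$, the expression
$$\Theta(x)=[k,[l,x]]+[l,[k,x]]=Px+xP-2(kxl+lxk)$$
is a multilinear Jordan polynomial. Let $b_1,\dots,b_6$ be an orthonormal basis of $H$ for the trace form. For every matrix $M$ we have $\sum b_iMb_i=\frac12(M^{T}+\tr M)$, whence
$$\sum_i b_i\circ\Theta(b_i)=\tfrac12(7P+\tr P).$$
The function
$$h=\sum_{\sigma,\tau\in S_6}\sgn(\sigma\tau)\Big(\prod_{i=1}^5\tr(y_{\sigma(i)}\circ z_{\tau(i)})\Big)\,z_{\tau(6)}\circ\Theta(y_{\sigma(6)})$$
is alternating in the $y_i$ and in the $z_i$. It therefore equals $60\det(y)\det(z)(7P+\tr P)$, the determinants being taken in the basis $(b_i)$.

We remove the traces by Razmyslov's absorption device. There is a multilinear central polynomial for $M_6(K)$ that is alternating in $36$ of its variables \cite[Section 1.4]{R}. Since $H$ is simple, products of the operators $R_x$ span $\operatorname{End}H=M_6(K)$. Also, $R_{b_1},\dots,R_{b_6}$ are independent. Substitute $R_{x_1},\dots,R_{x_6}$ for six of the alternating variables, and suitable products of multiplications by new variables for all the remaining variables. We obtain a multilinear operator $c$ that is scalar valued, not identically zero, and alternating in $x_1,\dots,x_6$. For $w\in H$,
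$$\sum_i c(x_1,\dots,w\circ x_i,\dots,x_6,\dots)=\Tr(R_w)\,c=2\tr(w)\,c.$$
Applying this five times expresses $c\,h$ as a multilinear Jordan polynomial $p$. Its values are exactly the scalar multiples of the matrices $7P+\tr P$.

Every skew matrix is the commutator of a diagonal matrix and a symmetric one. So $k$ and $l$ are the operators of vector multiplication by arbitrary $v,w\in K^3$. With $M=vw^T+wv^T$ we get $P=M-\tr M$, and hence
$$7P+\tr P=7M-9\tr M.$$
The matrices $M$ that arise are precisely the singular symmetric ones. Thus $\Image p$ is the image of the hypersurface $\det M=0$ under the linear bijection $M\mapsto7M-9\tr M$ of $H$.
\end{example}

\section{Proof of the main theorem}

The remaining values are found by means of gradings. The cyclic symmetry and the factorization argument in part (iii) below are adapted from \cite[Section 3]{KMR2}.

\begin{lemma}\label{special}
Let $W$ be the span of $\Image p$.
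\begin{itemize}
\item[(i)] If $1\in W$, then $1\in\Image p$.
\item[(ii)] If $W=J_0$, then $\diag(2,-1,-1)\in\Image p$.
\item[(iii)] If $W\supseteq J_0$, then every nilpotent element is in $\Image p$.
\end{itemize}
\end{lemma}

\begin{proof}
In each part we apply Lemma~\ref{weights} and Remark~\ref{cone}.

(i) The line $K$ is a weight space of $\langle\theta_1,\theta_2,\theta_3\rangle$.

(ii) Take the group generated by $\Sigma$ and the torus $\operatorname{SO}_2(K)$ of rotations about the first coordinate axis. Its fixed space consists of the matrices $\diag(\alpha,\beta,\beta)$, and meets $J_0$ in the line spanned by $\diag(2,-1,-1)$.

(iii) By (A2) it suffices to find two nonzero nilpotent values, one with zero square and one with nonzero square. Let $e_{ij}$ be the matrix units in the first summand of (A3). The line $Ke_{12}$ is a weight space for the torus of all $\theta(g,h)$ with $g,h$ diagonal. Hence $e_{12}\in\Image p$.

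Next, $Ke_{12}+Ke_{23}+Ke_{31}$ is a weight space of $\langle\theta_1,\theta_3\rangle$. So $p$ restricts, on some product of weight spaces, to a nonzero map
$$f=f_1e_{12}+f_2e_{23}+f_3e_{31},$$
where the $f_i$ are multilinear forms. The automorphism $\theta_2$ and the automorphisms $\theta(g,g)$, for $g$ diagonal, commute with $\theta_1$ and $\theta_3$. They therefore preserve each weight space, and so preserve $\Image f$. Using $\theta_2$, we see that no $f_i$ is zero. Using $\theta(g,g)$, we then see that the $f_i$ are not all proportional.

We claim that some irreducible polynomial divides exactly one $f_i$. The irreducible factors of a nonzero multilinear form are multilinear forms in disjoint sets of the vector variables, and these sets cover all the variables. If the claim fails, we can sort the factors according to which $f_i$ they divide. Up to constants, this gives
$$f_1=d\,d_{12}d_{13},\qquad f_2=d\,d_{12}d_{23},\qquad f_3=d\,d_{13}d_{23}.$$
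By the first two equations, $d_{13}$ and $d_{23}$ involve the same vector variables. By the third, they have none in common. So both are constant, and by symmetry so is $d_{12}$. This makes the $f_i$ proportional, a contradiction.

At a general zero of a factor as in the claim, exactly one $f_i$ vanishes. The value of $f$ there is a nilpotent matrix with nonzero square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{cone} and (A1), the span $W$ of $\Image p$ is $0$, $K$, $J_0$ or $J$. In the first two cases $\Image p=W$.

Suppose that $W=J_0$, and let $a\in J_0$. If $a$ is nilpotent, it is a value by Lemma~\ref{special}(iii). If $a$ is not nilpotent and has degree $3$, it is a value by Theorem~\ref{traceless}. Otherwise $a$ is not nilpotent and has degree $2$. Its eigenvalues are not all equal, since their sum is $0$ and the characteristic is not $3$. So they are $2\beta,-\beta,-\beta$ with $\beta\ne0$. By (A2), $a$ is conjugate to $\beta\diag(2,-1,-1)$, which is a value by Lemma~\ref{special}(ii). Hence $\Image p=J_0$.

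If $W=J$, the assertions follow from Theorem~\ref{dense} and parts (i) and (iii) of Lemma~\ref{special}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{forms}]
Let $K$ be the algebraic closure of the ground field, so that $B\otimes K=J$. Since $B^m$ is dense in $J^m$, the image of $p$ on $B$ is dense in its image on $J$. By Theorem~\ref{main}, its closure in $B$ is the intersection of $B$ with $0$, $K$, $J_0$ or $J$.

If $p^d$ is scalar valued on $B$ for some $d\ge1$, then it is scalar valued on $J$. In the last two cases of Theorem~\ref{main} the element $\diag(1,-1,0)$ is a value of $p$, and none of its positive powers is scalar. So one of the first two cases holds.
\end{proof}

\section{Open problems}

\begin{prm}\label{all}
In the last case of Theorem~\ref{main}, is the image always all of $J$?
\end{prm}

\begin{rem}
By (A2) and Theorem~\ref{dense}, the only open point in Problem~\ref{all} is which minimal polynomials occur among the values with a given characteristic polynomial of discriminant $0$.
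\end{rem}

\begin{prm}
On the Euclidean Albert algebra over $\mathbb R$, does a nonzero multilinear polynomial with traceless values take every value of trace $0$?
\end{prm}

\begin{prm}
Which simple Jordan algebras other than $H_3(K)$ admit a multilinear polynomial whose image is not dense in its span?
\end{prm}

\begin{thebibliography}{KMRY}

\bibitem[EK]{EK} A. Elduque and M. Kochetov, \emph{Gradings on Simple Lie Algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem[F]{F} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.

\bibitem[GM]{GM} I. G. Gargate and T. C. de Mello, \emph{A new approach to the Lvov--Kaplansky conjecture through gradings}, Linear Algebra Appl. 674 (2023), 453--465.

\bibitem[GMS]{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \emph{Cohomological Invariants in Galois Cohomology}, Univ. Lecture Ser. 28, Amer. Math. Soc., 2003.

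\bibitem[J]{J} N. Jacobson, \emph{Structure and Representations of Jordan Algebras}, Amer. Math. Soc. Colloq. Publ. 39, 1968.

\bibitem[KMPR]{KMPR} A. Kanel-Belov, S. Malev, C. Pines and L. Rowen, \emph{The images of multilinear and semihomogeneous polynomials on the algebra of octonions}, Linear Multilinear Algebra 72 (2024).

\bibitem[KMR1]{KMR1} A. Kanel-Belov, S. Malev and L. Rowen, \emph{The images of non-commutative polynomials evaluated on $2\times2$ matrices}, Proc. Amer. Math. Soc. 140 (2012), 465--478.

\bibitem[KMR2]{KMR2} A. Kanel-Belov, S. Malev and L. Rowen, \emph{The images of multilinear polynomials evaluated on $3\times3$ matrices}, Proc. Amer. Math. Soc. 144 (2016), 7--19.

\bibitem[KMRY]{KMRY} A. Kanel-Belov, S. Malev, L. Rowen and R. Yavich, \emph{Evaluations of noncommutative polynomials on algebras: methods and problems, and the L'vov--Kaplansky conjecture}, SIGMA 16 (2020), 071; arXiv:1909.07785.

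\bibitem[MO]{MO} A. Ma and J. Oliva, \emph{On the images of Jordan polynomials evaluated over symmetric matrices}, Linear Algebra Appl. 492 (2016), 13--25.

\bibitem[MYS]{MYS} S. Malev, R. Yavich and R. Shayer, \emph{Evaluations of multilinear polynomials on low rank Jordan algebras}, arXiv:2107.05266.

\bibitem[R]{R} L. H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem[SV]{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer, 2000.

\bibitem[V]{V} D. Vitas, \emph{The L'vov--Kaplansky conjecture for polynomials of degree three}, arXiv:2310.15600.

\end{thebibliography}

\end{document}
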